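\documentclass[pre,aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact energy spectra of the nonlocal regime in three-dimensional turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equations of the nonlocal regime are solved for isotropic renewing large-scale gradients with arbitrary correlation time, vorticity and skewness. It is proved that irrotational strain always overcomes viscosity, whereas large-scale vorticity can produce a steady cascade. The steady spectrum has the form $k^{-\zeta}\Phi(2\nu k^2)$, and its exponent, amplitude and cutoff function are found exactly. For time-reversible strain the exponent takes every value between $1/2$ and $2$, and the first viscous correction is linear in $k$ if and only if $\zeta=1$. For weak strain the empirical spectrum $k^{-1}e^{-\alpha_1k\eta}$ is obtained as an exact solution, with $\alpha_1$ fixed by a Lyapunov exponent. Stretched exponential tails and a parameter-free correction to the thermal spectrum are also derived.
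\end{abstract}

\pacs{47.27.-i, 47.27.Gs}

\maketitle

\section{Introduction}

At small and moderate Reynolds numbers the energy spectra of isotropic turbulence near the viscous scale $\eta=(\nu^3/\varepsilon)^{1/4}$ are well fitted by
$$
E(k)\simeq c\,\frac{\varepsilon}{s}\,k^{-1}e^{-\alpha_1k\eta},\qquad \alpha_1\simeq 6, \eqno{(1)}
$$
where $\varepsilon$ is the mean dissipation rate and $s$ is an effective strain. Bershadskii \cite{b} attributed this spectrum, and with it the bottleneck effect, to nonlocal interactions. In \cite{b} the power $k^{-1}$ comes from a dimensional argument \cite{nl}, the exponential from the assumption that the first correction to the slope is linear in $k$, and $\alpha_1$ from a fit. What is known about the equations of the nonlocal regime seems to speak against (1). Dubrulle, Laval, Nazarenko and Zaboronski \cite{dlnz} solved them for a Gaussian strain that is white in time, and examined other strains numerically. Their three-dimensional solution has the shape $k^{-1/2}K_0({\rm const}\cdot k)$ and grows exponentially, so that there is no steady cascade. Later simulations of turbulence found stretched exponentials beyond the bottleneck \cite{kds,bs} (cf.\ \cite{canet}), and thermal noise was found to take over at still larger $k$ \cite{bandak,bell}. For magnetic fields and passive scalars the effects of a finite correlation time or of irreversibility have been calculated perturbatively \cite{bhat,kop,aiyer}. These calculations do not carry over to the velocity, which also responds to pressure and to the large-scale vorticity.

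In the present paper the nonlocal equations are solved for a renewing strain that need not be Gaussian, short-correlated or reversible. A single convex function decides whether the strain or the viscosity prevails, and determines both the slope $-\zeta$ of the steady spectrum and the order of the first viscous correction. The absence of a steady cascade extends to all irrotational strains, but it fails in the presence of vorticity. The exponent $\zeta$ is anomalous, so the dimensional argument is not valid in general. For reversible strain, however, the two assumptions behind (1) turn out to be {\it equivalent}. For weak strain Eq.~(1) is an exact member of a family of spectra, all of which have (1) as their large-$k$ asymptote. All derivations concern the nonlocal equations (2) below. Whether nonlocal interactions dominate in a given turbulent flow is a separate question, which is not settled here.

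\section{Distortion of the small scales}

Let the large-scale velocity be $A(t){\bf x}$, with ${\rm tr}\,A=0$, and let $S$ be the symmetric part of $A$. When interactions among the small scales are dropped, each Fourier mode ${\bf u}\perp{\bf k}$ evolves separately \cite{bp,dlnz}:
$$
\dot{\bf k}=-A^T{\bf k},\qquad
\dot{\bf u}=-A{\bf u}+2{\bf n}\,({\bf n}\cdot A{\bf u})-(\nu k^2+\gamma/2)\,{\bf u},\qquad {\bf n}={\bf k}/k. \eqno{(2)}
$$
The purely nonlocal regime has $\gamma=0$. A uniform damping $\gamma\ge0$ is allowed as a crude account of other losses.

Let us fix a bounded, piecewise continuous history $A(t)$, $0\le t\le\tau$. Let $\dot W=AW$, $W(0)=1$, so that ${\bf k}(t)=W^{-T}{\bf k}(0)$. Let $B(t)$ be the map ${\bf u}(0)\mapsto{\bf u}(t)$ between the transverse planes at $\nu=\gamma=0$, and denote
$$
\rho(t)=\frac{k(t)}{k(0)},\qquad b(t)=\frac12\,{\rm tr}\,B^TB,\qquad m(q)=\overline{b\rho^{\,q}}. \eqno{(3)}
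$$
Thus $b$ is the energy gain averaged over polarizations. The bar is the average over the initial direction of ${\bf k}$, and quantities without a time argument are taken at $t=\tau$. Three properties will be needed. First, for every history
$$
\overline{\rho^{-3}}=1,\qquad b=\chi/\rho\quad{\rm with}\quad\chi\ge1. \eqno{(4)}
$$
Second, the reversed history $A^*(t)=-A(\tau-t)$ has
$$
m^*(q)=m(-1-q). \eqno{(5)}
$$
Third, {\it if the history is irrotational ($A=S$) and $W$ is not a rotation, then}
$$
m(q)>1\quad\mbox{for all real }q. \eqno{(6)}
$$
That is, an inviscid irrotational distortion of an isotropic field increases every moment $\int k^qE\,dk$.

The relations (4) are classical (cf.\ \cite{zrms,lh}). The map of wavevectors is linear and preserves volume, so it multiplies solid angles by $\rho^{-3}$. For two inviscid solutions with the same ${\bf k}$, Eq.~(2) gives $d({\bf u}_1\cdot{\bf u}_2)/dt=-2{\bf u}_1\cdot S{\bf u}_2$. The area they span therefore grows at the relative rate $S_{nn}\equiv{\bf n}\cdot S{\bf n}=-\dot k/k$. Hence $|\det B|=1/\rho$, and $b\ge|\det B|$.

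The reversed history runs the same solutions backward. It has $\rho^*=1/\rho$ and $B^*=B^{-1}$, so that $b^*=b/(\det B)^2=b\rho^2$. Its initial directions are the final directions of the direct history. Therefore $m^*(q)=\overline{b\rho^2\rho^{-q}\rho^{-3}}$, which is (5).

To prove (6), note that for $A=S$ the vector ${\bf k}\times{\bf u}$ is transported by $W$. Hence $m(q)=\Psi(2,q-2)$, where $\Psi(a,p)$ is the average of $|W{\bf e}|^a|W^{-T}{\bf n}|^p$ over orthonormal pairs ${\bf e},{\bf n}$. For an invertible linear map $L$ between planes, the averages over the unit circle obey
$$
\overline{|L{\bf e}|^a}=|\det L|^{a+1}\;\overline{|L{\bf e}|^{-2-a}}. \eqno{(7)}
$$
Indeed, the substitution ${\bf e}'=L{\bf e}/|L{\bf e}|$ gives $\overline{|L^{-1}{\bf e}'|^a}=|\det L|\,\overline{|L{\bf e}|^{-2-a}}$, and $L^{-1}$ has the same singular values as $L/\det L$. Now $W$ multiplies areas in the plane ${\bf n}^\perp$ by $|W^{-T}{\bf n}|$, and $W^{-T}$ multiplies areas in ${\bf e}^\perp$ by $|W{\bf e}|$. Applying (7) at fixed ${\bf e}$ or at fixed ${\bf n}$ we obtain
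$$
\Psi(a,p)=\Psi(a+p+1,-2-p)=\Psi(-2-a,a+p+1).
$$
(These are the Weyl symmetries of Harish-Chandra's spherical functions \cite{helg}.) Used one after the other they give
$$
m(q)=\Psi(2,q-2)=\Psi(q+1,-q)=\Psi(-3-q,2). \eqno{(8)}
$$
The three pairs of exponents add up to zero. The product of the three integrands is thus equal to 1, and their arithmetic mean is at least 1. Equality requires $|W{\bf e}|^2=|W^{-T}{\bf n}|^{2-q}$ for all pairs. Then $|W{\bf e}|$ is constant on every great circle, and $W$ is a rotation. This proves (6).

\section{Nonlocal spectrum}

Let the large-scale flow be a succession of independent, identically distributed {\it eddies} (a renewing flow \cite{zrms}). An eddy is a history $A(t)$ with a duration $\tau>0$, both random. We make three assumptions: its law is invariant under rotations; $W$ is not almost surely a rotation; and all positive moments of $\tau$ and of $e^{\Sigma}$ are finite, where $\Sigma=\int_0^\tau\|S\|dt$. The flow is called {\it reversible} if $A^*$ has the same law as $A$. Let us denote
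$$
x=\ln k,\quad z=2\nu k^2,\quad y(t)=\ln\rho(t),\quad w(t)=b(t)e^{-\gamma t},\quad J(t)=\rho(t)^{-2}\int_0^t\rho(t')^2dt'.
$$
A mode that arrives at the wavenumber $k$ at time $t$ has had its energy reduced by viscosity by the factor $e^{-zJ(t)}$. Since $|y|\le\Sigma$, $|\ln b|\le2\Sigma$ and $|\ln(J(t)/t)|\le2\Sigma$, all one-eddy averages used below are finite.

A rotation of an eddy about the incoming wavevector does not change $\rho(t)$, and averaging over such rotations replaces the gain of any polarization by $b(t)$. By isotropy the joint law of $\tau$, $\rho(t)$ and $b(t)$ does not depend on the incoming direction. The eddy is independent of the incoming field, so the equation for the mean spectrum closes exactly. If $e_N(x)$ is the mean energy per unit $\ln k$ after $N$ eddies, then
$$
e_{N+1}(x)=\big\langle w\,e^{-zJ}e_N(x-y)\big\rangle. \eqno{(9)}
$$
We take $e_0=kF(k)$, where $F\ge0$ is continuous, not identically zero, and compactly supported in $k>0$. Numbering the eddies backward in time and iterating (9), we find
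$$
e_N(x)=\big\langle w_1\cdots w_N\,e^{-zQ_N}e_0(x-Y_N)\big\rangle,\qquad
Y_N=\sum_{j=1}^Ny_j,\qquad Q_N=\sum_{j=1}^Ne^{-2Y_{j-1}}J_j. \eqno{(10)}
$$
In the forced problem an independent field with zero mean and spectrum $\langle\tau\rangle F(k)$ is added at the beginning of each eddy. The steady spectrum is the mean time integral of the spectrum over an eddy with an infinite past, divided by $\langle\tau\rangle$:
$$
kE(k)=\Big\langle\int_0^\tau w(t)\,e^{-zJ(t)}\sum_{N\ge0}e_N\big(x-y(t)\big)\,dt\Big\rangle. \eqno{(11)}
$$

The outcome is governed by the function
$$
M(q)=\langle w\rho^{\,q}\rangle=\langle e^{-\gamma\tau}m(q)\rangle, \eqno{(12)}
$$
which does not contain $\nu$. If $W$ is not a rotation, $\rho$ is a nonconstant continuous function of the direction, and by (4) it takes values on both sides of 1. The support of $y$ therefore contains an interval around zero. In particular, $M$ is strictly convex and tends to infinity as $q\to\pm\infty$. Leaving aside the borderline $\min M=1$, we have the following alternative.

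\medskip
(A) {\it If $\min M>1$, then for every $\nu$ the mean energy in every band of wavenumbers grows exponentially with $N$, and there is no steady spectrum. This is the case for all irrotational flows with $\gamma=0$.}

\medskip
(B) {\it If $\min M<1$, let $q_-<q_+$ be the roots of $M(q)=1$. Then the steady spectrum is finite and, as $k\to\infty$, uniformly in $\nu\ge0$,}
$$
E(k)=\frac{\varepsilon_\zeta}{s}\,k^{-\zeta}\big[\Phi(2\nu k^2)+o(1)\big],\qquad
\zeta=1+q_+,\qquad \varepsilon_\zeta=\int k^{\zeta-1}F\,dk. \eqno{(13)}
$$

To specify $s$ and $\Phi$, let $\langle\cdot\rangle_+$ be the average in which each eddy $j=1,2,\dots$ is given the weight $w\rho^{\,q_+}$. This weight is normalized because $M(q_+)=1$. Let one more, independent, eddy be drawn together with an age $t\in[0,\tau]$, with the weight $w(t)\rho(t)^{q_+}dt/T$, where $T=\langle\int_0^\tau w(t)\rho(t)^{q_+}dt\rangle$. Then
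$$
s=\frac{M'(q_+)}{T},\qquad \Phi(z)=\langle e^{-zZ}\rangle_+,\qquad Z=J(t)+\rho(t)^{-2}Q,\qquad Q=\lim_{N\to\infty}Q_N. \eqno{(14)}
$$
The limit $Q$ is almost surely finite, since $\langle y\rangle_+=M'(q_+)>0$ and $\langle J\rangle_+<\infty$. For $\zeta=1$ the quantity $\varepsilon_\zeta$ is the rate of energy injection, and (14) gives a definite meaning to the effective strain in (1).

Let us prove (A). Let the minimum $M_c>1$ be attained at $q_c$. With the weight $w\rho^{\,q_c}/M_c$ the steps $y_j$ have zero mean and a finite positive variance. By the central limit theorem each of the two events $0\le\pm Y_l\le\sqrt l$ has a probability at least $p_0>0$ for large $l$. The original average of $w_1\cdots w_l$ over either event is therefore at least $p_0M_c^{\,l}e^{-|q_c|\sqrt l}$, which exceeds 4 for some $l$. It still exceeds 4 if only eddies with $\tau,\Sigma\le K$ are kept, with $K$ large enough. For these eddies $Q_l$ is bounded. Take an interval $I$ of length $2\sqrt l$ on the $x$ axis, at wavenumbers so small that $e^{-zQ_l}\ge1/2$ in $I$. From each point of $I$ one of the two events leads back into $I$. By (10) the energy in $I$ at least doubles every $l$ eddies.

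The support of $y$ contains an interval around zero. Hence the energy in $I$ is positive for all large $N$, and a fixed fraction of it reaches any other band in a fixed number of eddies. The last assertion of (A) follows from (6). Note that the doubling involves a bounded range of $\ln k$ only. It persists if all modes below some $k_s$ are removed, provided $\nu k_s^2$ is small enough.

Let us prove (B). With $g(x)=e^{q_+x}e_0(x)$, Eq.~(10) gives
$$
\sum_{N\ge0}e_N(x)=k^{-q_+}H(x,z),\qquad H(x,z)=\sum_{N\ge0}\big\langle e^{-zQ_N}g(x-Y_N)\big\rangle_+. \eqno{(15)}
$$
We use the renewal theorem (\cite{feller}, Sec.~XI.9). For a random walk with non-lattice steps of finite positive mean, and a continuous $g$ of compact support, the function $U(x)=\sum_N\langle g(x-Y_N)\rangle_+$ is bounded and tends to $\int g\,dx/\langle y\rangle_+$ as $x\to\infty$. In our case the limit is $\varepsilon_\zeta/M'(q_+)$. Let $U_0=\sup U$. Expanding the square and conditioning on the earlier index, we see that the second moment of $\sum_Ng(x-Y_N)$ is at most $2U_0^2$. For $N\ge l$ and all $z\ge0$, the concavity of $1-e^{-a}$ gives
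$$
0\le e^{-zQ_l}-e^{-zQ_N}\le e^{-zQ_l}-e^{-zQ}\le\Delta_l\equiv1-Q_l/Q .
$$
Replacing $Q_N$ by $Q_l$ in the terms with $N\ge l$ and using the Cauchy--Schwarz inequality, we obtain
$$
\Big|H(x,z)-\big\langle e^{-zQ_l}U(x-Y_l)\big\rangle_+\Big|\le\sum_{N<l}\langle g(x-Y_N)\rangle_++\sqrt2\,U_0\langle\Delta_l^2\rangle_+^{1/2}. \eqno{(16)}
$$
Let $x\to\infty$ and then $l\to\infty$. By bounded convergence $H\to\langle e^{-zQ}\rangle_+\,\varepsilon_\zeta/M'(q_+)$, uniformly in $z$. Finally, Eq.~(11) reads
$$
k^{\zeta}E(k)=T\big\langle e^{-zJ(t)}H\big(x-y(t),\,z\rho(t)^{-2}\big)\big\rangle_+ .
$$
Since $H\le U_0$, this is finite and has the limit (13), (14).

\section{Viscous corrections to scaling}

The larger root of $M=1$ fixes the slope. The distance between the roots, $\theta=q_+-q_-$, fixes the first viscous correction. Namely, {\it as $z\to0$,}
$$
1-\Phi(z)\sim C\times\begin{cases}z^{\theta/2},&\theta<2,\\ z\ln(1/z),&\theta=2,\\ z,&\theta>2,\end{cases} \eqno{(17)}
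$$
{\it with $0<C<\infty$. If $\zeta^*$ is the spectral exponent of the reversed flow, then}
$$
\theta=\zeta+\zeta^*-1. \eqno{(18)}
$$
{\it For a reversible flow $\theta=2\zeta-1$, and hence $\zeta>1/2$. For any flow with $\gamma=0$ one has $\zeta\le2$.}

To prove (17), note that $Q=J_1+RQ'$, where $R=\rho_1^{-2}$ and $Q'$ is a copy of $Q$ independent of $(J_1,R)$. The Kesten--Goldie theorem \cite{kesten,goldie} states the following for such an equation with positive $J_1$ and $R$. If $\ln R$ is non-lattice, $\langle R^\mu\rangle_+=1$ for some $\mu>0$, and $\langle R^\mu|\ln R|\rangle_+$ and $\langle J_1^\mu\rangle_+$ are finite, then $X^\mu P_+(Q>X)$ has a finite positive limit as $X\to\infty$. Here $\langle R^\mu\rangle_+=M(q_+-2\mu)$, so that $\mu=\theta/2$.

Conditionally on the additional eddy, $X^\mu P_+(Z>X)$ is bounded by a constant times $J(t)^\mu+\rho(t)^{-2\mu}$. By dominated convergence $X^\mu P_+(Z>X)$ also has a finite positive limit. Equation (17) now follows from
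$$
1-\Phi(z)=z\int_0^\infty e^{-zX}P_+(Z>X)\,dX .
$$
By (5) the reversed flow has $M^*(q)=M(-1-q)$. Its larger root is $-1-q_-$, so $\zeta^*=-q_-$, which gives (18). For $\gamma=0$, Eq.~(4) gives $M(q)\ge\langle\rho^{\,q-1}\rangle$. The right-hand side is strictly convex and equals 1 at $q=-2$ and $q=1$. It exceeds 1 for $q>1$, and so $q_+\le1$.

The derivative $\Phi'$ is monotone, so the asymptote (17) may be differentiated. For a reversible flow with $\zeta<3/2$ the local slope of the limiting spectrum is therefore
$$
\frac{d\ln E}{d\ln k}=-\zeta-C'\,(k\sqrt\nu)^{2\zeta-1}\,[1+o(1)],\qquad C'>0,\quad k\sqrt\nu\to0. \eqno{(19)}
$$
In general the slope is not a power series in $k\eta$, as was assumed in \cite{b}. However, {\it in a reversible flow the first correction is linear in $k$ if and only if the scaling asymptote is $k^{-1}$.} In that case the form (1) is correct to first order, for any correlation time and any departure from Gaussian statistics.

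\section{Strain, vorticity and viscosity}

The whole function $\Phi$ can be calculated when each eddy produces a small deformation. Let $\tau$ be fixed, $S=\delta S_1$ and $\gamma=\delta^2\gamma_1$, where $\delta\to0$. The field $S_1$ and the vorticity are bounded and do not depend on $\delta$. The rotation during an eddy is {\it not} assumed small. Then $y=O(\delta)$ and $\chi-1=O(\delta^2)$, and we define $D\propto\delta^2$ and $\phi\ge0$ by
$$
\langle y^2\rangle=2D\tau+O(\delta^3),\qquad\langle\chi-1\rangle=6\phi D\tau+O(\delta^3), \eqno{(20)}
$$
assuming $D>0$. The identity $\langle e^{-3y}\rangle=1$ gives $\langle y\rangle=3D\tau+O(\delta^3)$. To leading order, therefore, $\lambda=3D$ is the Lyapunov exponent of the wavevectors, which is also that of material surface elements. Expanding $M=e^{-\gamma\tau}\langle\chi e^{(q-1)y}\rangle$ we find
$$
M(q)=1+D\tau\Big[\Big(q+\frac12\Big)^2-\mu^2\Big]+O(\delta^3),\qquad\mu^2=\frac94-6\phi+\frac{\gamma}{D}, \eqno{(21)}
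$$
and the expansion may be differentiated in $q$. {\it If $\mu^2>0$, then as $\delta\to0$ at fixed $\kappa=k\sqrt{2\nu/D}$,}
$$
\zeta\to\frac12+\mu,\qquad\frac sD\to2\mu,\qquad\Phi\to\frac{2}{\Gamma(\mu)}\Big(\frac\kappa2\Big)^{\mu}K_\mu(\kappa), \eqno{(22)}
$$
{\it where $\mu>0$ and $K_\mu$ is the Macdonald function.}

The first two limits follow from (21) and $T\to\tau$. In the weighted ensemble the steps $y_j$ are $O(\delta)$, and to leading order they have the mean $2\mu D\tau$ and the variance $2D\tau$. By Donsker's theorem $Y_j$, as a function of $a=D\tau j$, converges on bounded intervals to $2\mu a+\sqrt2\,{\cal B}(a)$, where ${\cal B}$ is a standard Brownian motion. To control large $a$, note that $\langle e^{-\mu y}\rangle_+=M(q_+-\mu)\le e^{-\mu^2D\tau/2}$ for small $\delta$. Hence $\exp(-\mu Y_j+\mu^2a/2)$ is a positive supermartingale. With a probability at least $1-1/K$ we then have $e^{-2Y_j}\le K^{2/\mu}e^{-\mu a}$ for all $j$, uniformly in $\delta$. Since $J_j=\tau[1+O(\delta)]$, it follows that $DZ$ converges in law to
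$$
\int_0^\infty e^{-4\mu a-2\sqrt2\,{\cal B}(a)}da\;\stackrel{\rm law}{=}\;\frac12\int_0^\infty e^{2{\cal B}(a)-2\mu a}da .
$$
By Dufresne's identity \cite{duf} the last integral has the law of $1/(2G)$, where $G$ has the density $G^{\mu-1}e^{-G}/\Gamma(\mu)$. Thus $\Phi\to\langle e^{-\kappa^2/4G}\rangle$, which is the integral representation of the function in (22).

For $\mu<5/2$ the limiting spectrum can be normalized by its dissipation rate $\varepsilon=2\nu\int k^2E\,dk$:
$$
E(k)=\frac{\varepsilon}{Dk}\;\frac{\sqrt{\kappa/2}\;K_\mu(\kappa)}{\Gamma(\frac54+\frac\mu2)\,\Gamma(\frac54-\frac\mu2)}. \eqno{(23)}
$$
At $\mu=1/2$ this is {\it exactly} $(\varepsilon/s)k^{-1}e^{-\kappa}$, with $s=D=\lambda/3$. For every other $\mu$ the spectrum is proportional to $k^{-1}e^{-\kappa}$ at large $\kappa$. A good fit by (1) in the dissipation range therefore does not by itself imply $\zeta=1$. In all cases $\kappa=\alpha_1k\eta$, with
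$$
\alpha_1^2=\frac{6}{\lambda}\Big(\frac{\varepsilon}{\nu}\Big)^{1/2}. \eqno{(24)}
$$
For $\mu=1/2$ and $\alpha_1=6$ this becomes $s=(\varepsilon/\nu)^{1/2}/18$, the relation of \cite{b} with $c=1$. The strain in it is now an independently measurable quantity. The published stretching rate of material surfaces, $\lambda\approx0.16\,(\varepsilon/\nu)^{1/2}$ \cite{gp}, gives $\alpha_1\approx6.1$, while the fit in \cite{b} gave $6.0\pm0.1$. This comparison is only indicative, since the strain in real turbulence is neither weak nor well separated in scale from these wavenumbers.

It remains to show that case (B) occurs without any damping. Let each eddy be a vortex with a uniformly distributed unit axis ${\bf d}$, stretched or compressed along this axis:
$$
A{\bf x}=\frac\sigma2\big[3({\bf d}\cdot{\bf x}){\bf d}-{\bf x}\big]+\frac\Omega2\,{\bf d}\times{\bf x},\qquad\sigma=\pm\delta/\tau. \eqno{(25)}
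$$
The sign is independent of ${\bf d}$ and both signs are equally likely, so the flow is reversible. With $\xi={\bf n}\cdot{\bf d}$ we have $\dot k/k=-\sigma(3\xi^2-1)/2$ and $\dot\xi=O(\sigma)$, whence $D\tau=\delta^2/10$. Let $u_\vartheta$ and $u_\varphi$ be the polar and azimuthal components of a real inviscid solution of (2), and let $v=\rho^{1/2}(u_\vartheta+iu_\varphi)$. The difference of the two transverse strain rates is $\frac32\sigma(1-\xi^2)$, and projection of (2) gives
$$
\dot v=-i\Omega\xi\,v-\frac34\,\sigma(1-\xi^2)\,v^\dagger, \eqno{(26)}
$$
where $\dagger$ is complex conjugation. The solution is $v(\tau)=a_1v(0)+a_2v(0)^\dagger$ with $|a_1|^2-|a_2|^2=1$, so that $\chi=1+2|a_2|^2$. To first order in $\delta$ one has $|a_2|=\frac34|\sigma|(1-\xi^2)\,|\int_0^\tau e^{2i\Omega\xi t}dt|$. Therefore
$$
\phi=\frac{15}{16}\int_{-1}^1(1-\xi^2)^2\,\frac{\sin^2(\Omega\tau\xi)}{(\Omega\tau\xi)^2}\,d\xi. \eqno{(27)}
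$$
This equals 1 at $\Omega=0$, and $\phi\simeq15\pi/(16\Omega\tau)-5/[2(\Omega\tau)^2]$ at large $\Omega\tau$. The vorticity turns the polarization before the strain has time to amplify it. For $\gamma=0$ the steady cascade appears at $\phi=3/8$ ($\Omega\tau\approx6.9$), and the spectrum (1) at $\phi=1/3$ ($\Omega\tau\approx7.9$).

Moreover, {\it every $\zeta$ in the interval $(1/2,2)$ is realized exactly by a flow (25) with $\gamma=0$ and $\delta>0$.} Put $q=\zeta-1$. By (21) and (27), $M(q)<1$ for some large $\Omega$ and small $\delta$. By (6), $M(q)>1$ at $\Omega=0$ and the same $\delta$. At some intermediate $\Omega$ we thus have $M(q)=1$. By (5) the other root is $-1-q<q$, so that $q=q_+$. The bounds of Sec.~IV are therefore sharp.

The white-in-time strain of \cite{dlnz} corresponds to $\phi=1$, and the shape $k^{-1/2}K_0$ found there is the limit $\mu\to0$ of (23). For $\phi=1$, $\gamma=0$ and a constant strain within the eddy, Eq.~(21) gives the classical energy gain $4D\tau=\frac4{15}S_{ij}S_{ij}\tau^2$ \cite{bp,crow}. (Equation (5.3) in the arXiv version of \cite{dlnz} corresponds to $2D\tau$. This affects the growth rate there, but not the shape.)

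\section{Far dissipation range}

The exponential tail in (22) belongs to the weak-strain limit. It was argued long ago that rare strong events raise the far tail of the spectrum \cite{k67}, and here this can be made exact. Let each eddy have the form $A(t)=\sigma{\cal A}(\sigma t)$, $\tau=1/\sigma$, with a bounded random shape ${\cal A}$ and an independent intensity $\sigma>0$. Suppose that $-\ln P(\sigma>X)\asymp X^\beta$ at large $X$, where $\beta>0$ and $\asymp$ means that the ratio lies between two positive constants. {\it Then in case (B), as $\nu k^2\to\infty$,}
$$
-\ln\Phi(2\nu k^2)\asymp(k\sqrt\nu)^{2\beta/(1+\beta)}. \eqno{(28)}
$$

Indeed, $\rho$ and $b$ depend on ${\cal A}$ only, and $J\asymp1/\sigma$. The weight $w\rho^{\,q_+}$ is bounded above, and for $\sigma\ge1$ it is also bounded below. Let $C_i$ denote positive constants. Since $Z\ge C_1/\sigma_1$, we have $\Phi\le e^{-C_1z/X}+C_2P(\sigma>X)$.

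For the opposite bound, choose $r>1$ with $P(\rho\ge r)>0$, and let $l$ be the largest integer with $r^l\le X$. Require that $\rho_j\ge r$ and $\sigma_j\ge Xr^{-j}$ for $j\le l$. With a fixed large $K$, require also that the sum $Q$ formed from the remaining eddies is at most $K$, and that the additional eddy has $X<\sigma<KX$. Then
$$
Z\le C_3\Big(X^{-1}\sum_{j\ge0}r^{-j}+Kr^{-2l}\Big)\le C_4/X .
$$
The weighted probability of these requirements is at least $C_5^{\,l}\exp(-C_6X^\beta\sum_{j\ge0}r^{-j\beta})\ge e^{-C_7X^\beta}$. Hence $\Phi\ge\exp(-C_4z/X-C_7X^\beta)$. The choice $X=z^{1/(1+\beta)}$ in both bounds gives (28).

For $\gamma=0$ the function $M$ does not depend on the law of $\sigma$. One and the same flow can therefore have the $k^{-1}$ range with the linear correction of \cite{b} and, for $\beta=1/2$, a tail with the exponent $2/3$ discussed in \cite{canet,bs}.

In a real fluid the spectrum finally approaches the thermal one, $E_{\rm eq}\propto k^2$ \cite{bandak,bell}. Its distortion can be found without the renewal assumption. Let us add the thermal force to (2), put $\gamma=0$, and start from equilibrium a finite time before the observation. Let $A(t)$ be any smooth history, and let $\rho(t)$ and $\chi(t)$ now refer to this history run backward from the time of observation. Energy is injected at age $t$ at the rate $z\rho^2$, in units of the equilibrium energy of a mode. By Sec.~II it is then multiplied by $b\rho^2=\chi\rho$, and viscosity reduces it by $e^{-zh}$, where $h=\int_0^t\rho^2dt'$. Up to terms exponentially small in $z$,
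$$
E/E_{\rm eq}=\overline{\int\chi\rho\;ze^{-zh}\,dh}. \eqno{(29)}
$$

Write $\rho=1+S_{nn}t+\rho^{(2)}t^2+O(t^3)$. We have $\overline{S_{nn}}=0$ and $\overline{S_{nn}^2}=\frac2{15}S_{ij}S_{ij}$, and (4) gives $\overline{\rho^{(2)}}=2\overline{S_{nn}^2}$. To leading order $(\chi-1)/t^2$ is the squared norm of the traceless transverse strain, $S_{ij}S_{ij}-2|S{\bf n}|^2+\frac12S_{nn}^2$, whose average is $3\overline{S_{nn}^2}$. Finally $t=h-S_{nn}h^2+O(h^3)$. At fixed $h$, therefore, $\overline{\chi\rho}=1+4\overline{S_{nn}^2}\,h^2+O(h^3)$, and
$$
E/E_{\rm eq}=1+\frac4{15}\,\frac{S_{ij}S_{ij}}{\nu^2k^4}+O(k^{-6}).
$$
At $k\eta\gg1$ the whole turbulent gradient is a large-scale one. If it is treated as uniform on the scale $1/k$, the identity $\langle S_{ij}S_{ij}\rangle=\varepsilon/2\nu$ turns the leading correction into
$$
E(k)\simeq E_{\rm eq}(k)\Big[1+\frac2{15}\,(k\eta)^{-4}\Big]. \eqno{(30)}
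$$
The approach to equipartition is thus algebraic, with a coefficient that does not depend on intermittency. (The term linear in the strain, known for uniform shear \cite{tas}, drops out of the angular average.)

\section{Passive scalar}

For a passive scalar one should put $b=1$ and $\gamma=0$, and read $\nu$ as the diffusivity. The proofs of (13) and (17) are unchanged. Now $M(q)=\langle\rho^{\,q}\rangle$, and by (4) its roots are $0$ and $-3$ for every flow. This gives Batchelor's law $\zeta=1$ \cite{batch}, with $\theta=3$. By (17) the first diffusive correction is always {\it quadratic} in $k$. For weak strain the derivation of $\Phi$ in (22) applies with $\mu=3/2$, and it returns Kraichnan's spectrum \cite{k68}, $k^{-1}(1+\kappa)e^{-\kappa}$. The scalar analogue of (1) proposed in \cite{b} may therefore serve as a fit, but it is not the first-order correction in any flow of this class. The linear correction found in Sec.~IV rests on the symmetry (5), which the scalar does not have.

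\end{document}
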